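\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\title[Khintchine Inequalities along Subsequences]{Khintchine Inequalities along Subsequences in Noncommutative $L_1$-Spaces and a Question of Aldous and Fremlin}
\author{Claude}
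\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Zhu proved that a bounded sequence in the predual of a von Neumann algebra $\M$ has a subsequence which converges or is $2$-co-lacunary. We strengthen this theorem and show that it does not extend to all spaces of cotype $2$.
(1) Every bounded $\delta$-separated sequence in $L_1(\M)$ has a subsequence satisfying the lower noncommutative Khintchine inequality, for arbitrary operator coefficients, with any prescribed constant below $\delta/\sqrt8$.
(2) For scalar coefficients one may take any constant below $\delta/\sqrt6$, while $\delta/2$ cannot be exceeded in general.
(3) There is a superreflexive space of cotype $2$ containing a seminormalized weakly null sequence with no $2$-co-lacunary subsequence. This answers a question of Aldous and Fremlin in the negative.
\end{abstract}

\maketitle

\section{Introduction}

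Let $X$ be a Banach space and let $\gamma>0$. We say that $(x_n)\subset X$ is \emph{$2$-co-lacunary with constant $\gamma$} when
\[
 \Bigl\|\sum_n a_nx_n\Bigr\|\ge\gamma\Bigl(\sum_n|a_n|^2\Bigr)^{1/2}
\]
for all finitely supported scalars $(a_n)$. Such a sequence is $\sqrt2\gamma$-separated, where \emph{$\delta$-separated} means that $\|x_n-x_m\|\ge\delta$ for $n\ne m$.

Aldous and Fremlin \cite{AF} proved a converse in classical $L_1$-spaces: a bounded sequence without convergent subsequences has a $2$-co-lacunary subsequence. Parcet and Randrianantoanina \cite{PR} extended this to preduals of hyperfinite semifinite von Neumann algebras, and Sukochev and Zhou \cite{SZ} treated the associated symmetric spaces. Recently, Huang and Zhu \cite[Theorem~1.2]{HZ} obtained the same conclusion in $L_1(\M)=\M_*$ for an arbitrary von Neumann algebra $\M$. Their proof passes through $L_r$ with $r<1$, and the resulting constant depends on a modulus of uniform integrability. It also discretizes the coefficients, which are scalars throughout.

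The model $2$-co-lacunary sequence in $L_1$ is a sequence $(\varepsilon_k)$ of independent symmetric signs. It satisfies the much stronger inequality of Lust-Piquard and Pisier \cite{LPP}: for trace class operators $a_k$,
\begin{equation}\label{eq:LPP}
 \|(a_k)\|_{R+C}:=\inf_{a_k=b_k+d_k}\Bigl\{\Bigl\|\Bigl(\sum b_kb_k^*\Bigr)^{1/2}\Bigr\|_1+\Bigl\|\Bigl(\sum d_k^*d_k\Bigr)^{1/2}\Bigr\|_1\Bigr\}
 \le K\,\E\Bigl\|\sum_k\varepsilon_ka_k\Bigr\|_1 .
\end{equation}
In noncommutative $L_p$-spaces with $2\le p<\infty$, subsequence theorems with operator coefficients are due to Junge and Xu \cite[Section~6]{JX}. Our first result shows that for $p=1$ every bounded separated sequence satisfies \eqref{eq:LPP} along a subsequence, with a constant depending only on the separation.

\begin{theorem}\label{thm:main}
Let $\M$ be an arbitrary von Neumann algebra, let $\delta>0$ and let $0<\theta<1$. Every bounded $\delta$-separated sequence $(x_n)\subset L_1(\M)$ has a subsequence $(x_{n_k})$ with the following properties.
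\begin{enumerate}
\item For every von Neumann algebra $\N$ and every finite sequence $(a_k)\subset L_1(\N)$,
\[
 \Bigl\|\sum_k a_k\otimes x_{n_k}\Bigr\|_{L_1(\N\overline\otimes\M)}\ge\frac{\theta\delta}{\sqrt8}\,\|(a_k)\|_{R+C}.
\]
\item The sequence $(x_{n_k})$ is $2$-co-lacunary with constant $\theta\delta/\sqrt6$.
\end{enumerate}
\end{theorem}

A bounded sequence without convergent subsequences has a separated subsequence, so Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{HZ}. The unit vector basis of $\ell_1$ shows that neither $\sqrt8$ nor $\sqrt6$ can be replaced by a number smaller than $2$. We do not determine the best constants; see Remark~\ref{rem:constants}.

The proof uses no martingale inequality, trace or modular theory. We test the sum against a corner of an ordered product of $2\times2$ contractions. Such products descend from the Riesz products of Salem and Zygmund \cite{SaZy} and from Tomczak-Jaegermann's proof that duals of $C^*$-algebras have cotype $2$ \cite{TJ}. The closest result with operator coefficients is Fournier's proof of \eqref{eq:LPP} with $K=2$ by factorization \cite{Fou}. The construction in Proposition~\ref{prop:exist} works on the dual side.

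Since all noncommutative $L_1$-spaces have cotype $2$, the most general statement one could hope for is the following.

\begin{question}[Aldous and Fremlin \cite{AF}; see \cite{Rab}]\label{q:AF}
Does every bounded sequence in a Banach space of cotype $2$ have a subsequence which is norm-convergent or $2$-co-lacunary?
\end{question}

R\"abiger \cite{Rab} gave a positive answer for Banach lattices. We show that the answer is negative in general, over either scalar field.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item There are a Banach space $X$ of cotype $2$ and a normalized weakly null sequence $(x_n)\subset X$ such that every infinite subset of $\mathbb N$ contains nonempty finite sets $E_1<E_2<\cdots$ with
\begin{equation}\label{eq:counter}
 \Bigl\|\sum_{j=1}^m|E_j|^{-1/2}\sum_{n\in E_j}x_n\Bigr\|\le1\qquad(m\ge1).
\end{equation}
\item There are a superreflexive space $Y$ of type $2$ and a seminormalized weakly null sequence $(x_n)$ in the cotype $2$ space $Y^*$ for which the same holds with $Cm^{1/4}$ on the right-hand side of \eqref{eq:counter}.
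\end{enumerate}
In both cases $(x_n)$ has no norm-convergent and no $2$-co-lacunary subsequence.
\end{theorem}

The sets $E_j$ come from the coding of Maurey and Rosenthal \cite{MR}. The main point is that the resulting space has cotype $2$. We prove this by truncation and iteration, as in \cite{LKK,HM}; the truncation is made possible by Lemma~\ref{lem:lift}. The use of real interpolation to obtain type $2$ follows an idea of Pisier and Xu \cite{PX}.

Section~\ref{sec:app} contains applications to compactness, to orthonormal systems and to upper $\ell_2$ estimates.

\section{Preliminaries}

\subsection{Row and column norms}
We regard elements of $L_1(\N)=\N_*$ as functionals on $\N$. For finite sequences $\beta=(\beta_k)\subset\N$ and $a=(a_k)\subset\N_*$, put
\[
 \|\beta\|_{R\cap C}=\max\Bigl\{\Bigl\|\sum\beta_k\beta_k^*\Bigr\|,\Bigl\|\sum\beta_k^*\beta_k\Bigr\|\Bigr\}^{1/2},\qquad
 \|a\|_{R+C}=\sup_{\|\beta\|_{R\cap C}\le1}\Bigl|\sum_ka_k(\beta_k)\Bigr|.
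\]
This is the standard dual description of the norm in \eqref{eq:LPP}, and it is the only one we use. Clearly $\max_k\|a_k\|\le\|a\|_{R+C}$. For $\N=\mathbb C$ both norms are the $\ell_2$-norm. Tensor products of $C^*$-algebras carry the minimal norm.

\subsection{Test polynomials}
A \emph{test triple} in a unital $C^*$-algebra is a triple $(c,\sigma,\sigma')$ with $\|c\|\le1$ and $0\le\sigma,\sigma'\le\frac12$. Its \emph{letters} are
\[
 \ell^0=1,\qquad \ell^1=c,\qquad \ell^2=c^*,\qquad \ell^3=cc^*-\sigma,\qquad \ell^4=c^*c-\sigma'.
\]
A \emph{word} is a finitely supported sequence $w=(w_k)_{k\ge1}$ in $\{0,\dots,4\}$. Its height $\hgt(w)$ is the largest $k$ with $w_k\ne0$, and $\hgt(0)=0$. For $k>\hgt(v)$ and $1\le i\le4$, let $(v,i,k)$ be the word obtained from $v$ by putting $i$ in position $k$. Every nonzero word has exactly one such representation. Given a sequence of test triples with letters $\ell_k^i$, we write
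\[
 \ell^w=\ell_1^{w_1}\ell_2^{w_2}\ell_3^{w_3}\cdots.
\]

\begin{definition}
A \emph{test polynomial} over $\N$ is a finitely supported family $(F_w)\subset\N$, indexed by words, such that
\begin{enumerate}
\item $\|\sum_wF_w\otimes\ell^w\|\le1$ for every sequence of test triples in every unital $C^*$-algebra;
\item $F_0=0$, and $F_{(0,i,k)}=0$ whenever $i\ne1$.
\end{enumerate}
Its \emph{linear part} is the sequence $(F_{(0,1,k)})_{k\ge1}$.
\end{definition}

\begin{lemma}\label{lem:coeff}
Every test polynomial satisfies
\[
 \|F_w\|\le4^{\hgt(w)},\qquad \bigl\|(F_{(v,i,k)})_{k>\hgt(v)}\bigr\|_{R\cap C}\le4^{\hgt(v)+1}.
\]
\end{lemma}

\begin{proof}
Let $z_k$ be uniformly distributed on the unit circle and let $\varepsilon_k,\varepsilon_k'$ be symmetric signs, all independent. The test triple $(z_k/2,(1+\varepsilon_k)/4,(1+\varepsilon'_k)/4)$ has letters $1$, $z_k/2$, $\bar z_k/2$, $-\varepsilon_k/4$, $-\varepsilon_k'/4$. The functions $\ell^w$ are therefore orthogonal, and $|\ell^w|\ge4^{-\#w}$, where $\#w$ is the number of nonzero entries of $w$. With $F=\sum F_w\otimes\ell^w$ we obtain
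\[
 \sum_w16^{-\#w}F_wF_w^*\le\E FF^*\le1,\qquad \sum_w16^{-\#w}F_w^*F_w\le\E F^*F\le1.
\]
It remains to note that $\#w\le\hgt(w)$ and $\#(v,i,k)\le\hgt(v)+1$.
\end{proof}

Our test polynomials are built from the following blocks.

\begin{lemma}\label{lem:block}
Let $b\in\N$. Let $\mu$ be a continuous $[0,1]$-valued function on the union of the spectra of $bb^*$ and $b^*b$ such that
\begin{equation}\label{eq:mu}
 t\le2\mu(t)-\tfrac32\mu(t)^2,
\end{equation}
and put $\lambda=1-\mu/2$. Then, for every test triple, the matrix
\[
 V=\begin{pmatrix}
 \lambda(bb^*)\otimes1-\mu(bb^*)\otimes\ell^3& b\otimes\ell^1\\
 -b^*\otimes\ell^2&\lambda(b^*b)\otimes1-\mu(b^*b)\otimes\ell^4
 \end{pmatrix}
\]
is a contraction.
\end{lemma}

\begin{proof}
Let $K$ be the off-diagonal part of $V$, and set
\[
 U=\diag(bb^*\otimes1,b^*b\otimes1),\quad H=\diag(1\otimes cc^*,1\otimes c^*c),\quad S=\diag(1\otimes\sigma,1\otimes\sigma').
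\]
The operators $U,H,K$ commute with each other, $K^*=-K$ and $K^*K=UH$. Moreover, $U$ commutes with $S$. With $m=\mu(U)$ we have
\[
 V=V_0+m\bigl(S-\tfrac14\bigr),\qquad V_0=1-\tfrac m4-mH+K.
\]
For fixed $t$, the function $h\mapsto(1-\mu(t)/4-\mu(t)h)^2+th$ is convex. It equals $(1-\mu(t)/4)^2$ at $h=0$, and by \eqref{eq:mu} it is at most this number at $h=1$. Hence
\[
 V_0^*V_0=\bigl(1-\tfrac m4-mH\bigr)^2+UH\le\bigl(1-\tfrac m4\bigr)^2.
\]
Put $e=m/4$. Then $V'=(1-e)^{-1}V_0$ and $V''=4S-1$ are contractions commuting with $e$. Therefore
\[
 V=(1-e)^{1/2}V'(1-e)^{1/2}+e^{1/2}V''e^{1/2},
\]
which is a contraction.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\beta=(\beta_k)_{k=1}^n\subset\N$ satisfy $\|\beta\|_{R\cap C}\le1$.
\begin{enumerate}
\item The sequence $\beta/\sqrt2$ is the linear part of a test polynomial.
\item If $\N=\mathbb C$, then so is $\sqrt{2/3}\,\beta$.
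\end{enumerate}
\end{proposition}

\begin{proof}
(1) Define
\[
 P_k=1+\sum_{j>k}\beta_j\beta_j^*,\qquad Q_k=1+\sum_{j\le k}\beta_j^*\beta_j,\qquad d_k=P_{k-1}^{-1/2}\beta_kQ_k^{-1/2},\qquad b_k=\sqrt2\,d_k.
\]
Since $P_{k-1}\ge1+\beta_k\beta_k^*$ and $Q_k\ge1+\beta_k^*\beta_k$, we have
\[
 \|d_k\|\le\bigl\|(1+\beta_k\beta_k^*)^{-1/2}\beta_k(1+\beta_k^*\beta_k)^{-1/2}\bigr\|=\bigl\|\beta_k(1+\beta_k^*\beta_k)^{-1}\bigr\|\le\tfrac12 .
\]
Thus $\|b_k\|^2\le\frac12$. On $[0,\frac12]$ the function $\mu(t)=t/(2-t)$ satisfies \eqref{eq:mu}, because
\[
 2\mu(t)-\tfrac32\mu(t)^2-t=\frac{t^2(\frac12-t)}{(2-t)^2}.
\]
Let $V_k$ be the contraction of Lemma~\ref{lem:block} associated with $b_k$, $\mu$ and the $k$-th test triple.

We next adjust the constant terms of the $V_k$ so that they telescope. From
\[
 Q_k\ge1+\beta_k^*P_{k-1}^{-1}\beta_k=1+Q_k^{1/2}d_k^*d_kQ_k^{1/2}
\]
we get $1-d_k^*d_k\ge Q_k^{-1}$, that is, $Q_k\ge(1-d_k^*d_k)^{-1}$. Consequently,
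\[
 P_{k-1}^{-1/2}P_kP_{k-1}^{-1/2}=1-d_kQ_kd_k^*\le1-d_kd_k^*(1-d_kd_k^*)^{-1}=1-\mu(b_kb_k^*)\le\lambda(b_kb_k^*)^2.
\]
In the same way $P_{k-1}\ge(1-d_kd_k^*)^{-1}$, and so
\[
 Q_k^{-1/2}Q_{k-1}Q_k^{-1/2}=1-d_k^*P_{k-1}d_k\le\lambda(b_k^*b_k)^2.
\]
These two inequalities say that
\[
 A_k=\lambda(b_kb_k^*)^{-1}P_{k-1}^{-1/2}P_k^{1/2}\qquad\text{and}\qquad B_k=Q_{k-1}^{1/2}Q_k^{-1/2}\lambda(b_k^*b_k)^{-1}
\]
are contractions. Identifying $\N$ with $\N\otimes1$, consider the contractions
\[
 W_k=\diag(1,B_k)\,V_k\,\diag(A_k,1).
\]
The upper right entry of $W_k$ is $b_k\otimes\ell_k^1$, and the coefficient of $\ell_k^0$ in $W_k$ is
\[
 \diag\bigl(P_{k-1}^{-1/2}P_k^{1/2},\,Q_{k-1}^{1/2}Q_k^{-1/2}\bigr).
\]
Since $P_0\le2$ and $Q_n\le2$, the element
\[
 F=\tfrac12P_0^{1/2}\,(W_1W_2\cdots W_n)_{12}\,Q_n^{1/2}
\]
is a contraction. Expanding the product gives $F=\sum_wF_w\otimes\ell^w$, with coefficients that do not depend on the test triples. The constant terms are diagonal, so $F_0=0$ and $F_{(0,i,k)}=0$ for $i\ne1$. Finally,
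\[
 F_{(0,1,k)}=\tfrac12P_0^{1/2}\bigl(P_0^{-1/2}P_{k-1}^{1/2}\bigr)b_k\bigl(Q_k^{1/2}Q_n^{-1/2}\bigr)Q_n^{1/2}=\beta_k/\sqrt2 .
\]

(2) Put
\[
 r_k=2-\sqrt{1-\tfrac34|\beta_k|^2},\qquad \mu_k=2(1-r_k^{-1})\in[0,\tfrac23],\qquad b_k=\sqrt{3/2}\,\beta_k/r_k.
\]
Then $2\mu_k-\frac32\mu_k^2=2(r_k-1)(3-r_k)/r_k^2=|b_k|^2$. Lemma~\ref{lem:block} gives contractions $V_k$ with constant term $r_k^{-1}$. As before, $(V_1\cdots V_n)_{12}$ defines a test polynomial, and its linear part is $\sqrt{3/2}\,\beta/\prod_jr_j$. The function $t\mapsto\log(2-\sqrt{1-t})$ vanishes at $0$. It is convex on $[0,1)$, since its derivative is $(2s(2-s))^{-1}$ with $s=\sqrt{1-t}$. It is therefore superadditive, and
\[
 \prod_jr_j\le2-\sqrt{1-\tfrac34}=\tfrac32.
\]
Multiplying the polynomial by $\frac23\prod_jr_j\le1$ completes the proof.
\end{proof}

\subsection{Separated sequences}
Separation enters only through the next lemma. The dual space $\M^*$ in its statement includes the non-normal functionals.

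\begin{lemma}\label{lem:net}
Let $(x_n)\subset\M_*$ be bounded and $\delta$-separated, and let $x\in\M^*$ be a weak-star cluster point of $(x_n)$. There are a net of indices $n_\alpha\to\infty$ and test triples $(c_\alpha,\sigma_\alpha,\sigma'_\alpha)$ in $\M$ such that
\[
 x_{n_\alpha}\to x\ \text{ in }\sigma(\M^*,\M),\qquad \ell^i_\alpha\to0\ \text{ in }\sigma(\M,\M^*)\quad(1\le i\le4),
\]
and $\liminf_\alpha\re x_{n_\alpha}(c_\alpha)\ge\delta/2$.
\end{lemma}

\begin{proof}
For $i<j$ choose a contraction $b_{ij}\in\M$ with $(x_i-x_j)(b_{ij})\ge\delta$. Fix $\eta>0$, a finite set $\Phi$ of states on $\M$ and a finite set $\Delta\subset\M$. Infinitely many $n>1/\eta$ satisfy $|(x_n-x)(y)|\le\eta$ for all $y\in\Delta$. Let $[y,z]$ stand for any of the finitely many real semi-inner products $\re\varphi(y^*z)$ and $\re\varphi(yz^*)$, $\varphi\in\Phi$. By Ramsey's theorem, there is an infinite set of such indices on which each of the bounded functions
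\[
 x_j(b_{ij}),\qquad \varphi(b_{ij}),\qquad [b_{ij},b_{ik}],\qquad [b_{ik},b_{jk}],\qquad [b_{ij},b_{jk}]
\]
of $i<j<k$ has oscillation at most $\eta$. Within this set choose $I<\{n\}<J$ with $|I|=|J|\ge1/\eta$, and put
\[
 p=\frac1{|J|}\sum_{j\in J}b_{nj},\qquad q=\frac1{|I|}\sum_{i\in I}b_{in},\qquad c=\frac{p-q}2 .
\]
Then $\|c\|\le1$ and $|\varphi(c)|\le\eta$ for $\varphi\in\Phi$. Since $|x_n(b_{in})-x_j(b_{nj})|\le\eta$, we also have $\re x_n(c)\ge(\delta-\eta)/2$.

For $i<j<k$ in our set, the square of the seminorm of $b_{ij}+b_{jk}-b_{ik}$ is nonnegative. Expanding it gives
\[
 [b_{ij},b_{ik}]+[b_{ik},b_{jk}]-[b_{ij},b_{jk}]\le\tfrac32 .
\]
The three terms differ from $[p,p]$, $[q,q]$ and $[p,q]$ by at most $3\eta$, $3\eta$ and $\eta$, respectively. Hence
\[
 3[c,c]\le\tfrac34[p-q,p-q]+\tfrac14[p+q,p+q]=[p,p]+[q,q]-[p,q]\le\tfrac32+7\eta .
\]
Thus $\varphi(cc^*)$ and $\varphi(c^*c)$ are at most $\frac12+3\eta$ for $\varphi\in\Phi$.

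Letting $\eta$ decrease to $0$ and $\Phi,\Delta$ increase, we obtain a net $(n_\alpha,c_\alpha)$. The states span $\M^*$, so $c_\alpha$ and $c_\alpha^*$ tend to $0$ weakly. Along a subnet, $c_\alpha c_\alpha^*$ and $c_\alpha^*c_\alpha$ converge weak-star in $\M^{**}$ to elements between $0$ and $\frac12$. By the Kaplansky density theorem, these elements are weak-star limits of nets in $\{y\in\M:0\le y\le\frac12\}$. Passing to the product of the directed sets gives $\sigma_\alpha$ and $\sigma_\alpha'$.
\end{proof}

\subsection{A tree of flat vectors}\label{sec:tree}
We now prepare the proof of Theorem~\ref{thm:counter}. The letter $C$ denotes absolute constants, which may change from line to line.

Fix an injection $L$ from the set of finite sequences of finite subsets of $\mathbb N$, including the empty sequence, into $\{4^{j^2}:j\ge1\}$. Let $T$ consist of the sequences $t=(E_1,\dots,E_m)$, $m\ge0$, such that
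\[
 E_1<\dots<E_m,\qquad |E_j|=L(E_1,\dots,E_{j-1})\quad(1\le j\le m).
\]
Ordered by extension, $T$ is a tree with root $\varnothing$. We call $m$ the depth of $t$, and write $\Succ(t)$ for the set of immediate successors of $t$. Define vectors in $\ell_2$ by
\[
 h_t=|E_m|^{-1/2}\mathbf 1_{E_m}\quad(m\ge1),\qquad u_t=\sum_{j=1}^m|E_j|^{-1/2}\mathbf 1_{E_j}.
\]
For distinct $s,s'\in T$, let $\kappa(s,s')$ be the square root of the smaller of $L(s)/L(s')$ and $L(s')/L(s)$. Then
\begin{equation}\label{eq:kappa}
 |\langle h_t,h_{t'}\rangle|\le\kappa(s,s')\quad\bigl(t\in\Succ(s),\ t'\in\Succ(s')\bigr),\qquad
 \sum_{s\ne s'}\kappa(s,s')\le2\sum_{j\ge2}\frac{j-1}{2^{2j-1}}<1.
\end{equation}
It follows that, for any choice of one successor $s^*$ of each node $s$,
\begin{equation}\label{eq:riesz}
 \Bigl\|\sum_s\beta_sh_{s^*}\Bigr\|_2^2\le2\sum_s|\beta_s|^2 .
\end{equation}
For a scalar function $\phi$ on $T$, put
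\[
 d_s(\phi)=\sup_{t\in\Succ(s)}|\phi(t)-\phi(s)|,\qquad D(\phi)=\Bigl(\sum_{s\in T}d_s(\phi)^2\Bigr)^{1/2}.
\]
For $y\in\ell_2$ let $f_y(t)=\langle y,u_t\rangle$. Dualizing \eqref{eq:riesz} and taking the supremum over all choices of successors, we obtain
\begin{equation}\label{eq:bessel}
 D(f_y)\le\sqrt2\,\|y\|_2 .
\end{equation}
The vectors $h_t$ with a common predecessor are far from orthogonal. Nevertheless, \eqref{eq:bessel} has an approximate converse.

\begin{lemma}\label{lem:lift}
If $\phi(\varnothing)=0$ and $D(\phi)<\infty$, then there is $z\in\ell_2$ with
\[
 \|z\|_2\le\sqrt2\,D(\phi),\qquad \sup_{t\in T}|f_z(t)-\phi(t)|\le8D(\phi).
\]
\end{lemma}

\begin{proof}
Write $D=D(\phi)$ and $\mathcal E(s)=\sum_{s'\succeq s}d_{s'}(\phi)^2$. Since $\sum_{t\in\Succ(s)}\mathcal E(t)\le\mathcal E(s)$, we can choose $s^*\in\Succ(s)$ with $\mathcal E(s^*)$ maximal. Every other successor $t$ of $s$ then satisfies $\mathcal E(t)\le\mathcal E(s)/2$. Set
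\[
 z=\sum_{s\in T}\bigl(\phi(s^*)-\phi(s)\bigr)h_{s^*}.
\]
The bound for $\|z\|_2$ follows from \eqref{eq:riesz}. For $t\in\Succ(s)$, separating the term indexed by $s$ gives
\[
 \bigl|\langle z,h_t\rangle-(\phi(t)-\phi(s))\bigr|\le D\sum_{s'\ne s}\kappa(s,s')+
 \begin{cases}0,&t=s^*,\\ 2d_s(\phi),&t\ne s^*.\end{cases}
\]
Sum this inequality along the path from the root to a given node. By \eqref{eq:kappa}, the first terms contribute at most $D$. The function $\mathcal E$ is nonincreasing along the path, and each step with $t\ne s^*$ divides it by at least $2$. If $j$ such steps precede $s$, then $d_s(\phi)\le\mathcal E(s)^{1/2}\le2^{-j/2}D$. So the second terms contribute at most $2D\sum_{j\ge0}2^{-j/2}\le7D$.
\end{proof}

Let $Z$ be the Banach space of all $y\in\ell_2$ for which
\[
 \|y\|_Z=\max\Bigl\{\|y\|_2,\ \sup_{t\in T}|f_y(t)|\Bigr\}<\infty .
\]
For a finite sequence $\mathbf y=(y_i)\subset Z$, put
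\[
 \alpha(\mathbf y)=\Bigl(\sum_i\|y_i\|_2^2\Bigr)^{1/2},\qquad
 \nu(\mathbf y)=\max\Bigl\{\alpha(\mathbf y),\ \sup_{t\in T}\Bigl(\sum_i|f_{y_i}(t)|^2\Bigr)^{1/2}\Bigr\}.
\]
Then
\begin{equation}\label{eq:nu}
 \max_i\|y_i\|_Z\le\nu(\mathbf y)\le\Bigl(\sum_i\|y_i\|_Z^2\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $G=\sum_i\varepsilon_iy_i$, $\alpha=\alpha(\mathbf y)$ and $\nu=\nu(\mathbf y)$. For every $r>0$ there is a $Z$-valued function $z_r$ of the signs such that
\begin{gather}
 \|G-z_r\|_Z\le r+12\|G\|_2\qquad\text{pointwise},\label{eq:t1}\\
 \bigl(\E\|z_r\|_2^2\bigr)^{1/2}\le C(\nu/r)^3\alpha,\qquad
 \sup_{t\in T}\bigl(\E|f_{z_r}(t)|^2\bigr)^{1/2}\le C(\nu/r)^3\nu.\label{eq:t2}
\end{gather}
\end{lemma}

\begin{proof}
Define $\tau(\zeta)=0$ for $|\zeta|\le r$ and $\tau(\zeta)=\zeta-r\zeta/|\zeta|$ otherwise. This map is $1$-Lipschitz, and $|\zeta-\tau(\zeta)|\le r$. For each choice of signs, let $\phi=\tau\circ f_G$. By \eqref{eq:bessel}, $D(\phi)\le\sqrt2\|G\|_2$. Let $z_r$ be the vector given by Lemma~\ref{lem:lift}. Then
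\[
 \|G-z_r\|_2\le3\|G\|_2,\qquad \sup_t|f_G(t)-f_{z_r}(t)|\le r+8\sqrt2\,\|G\|_2 .
\]
This proves \eqref{eq:t1}, and also that $z_r\in Z$.

Put $\xi_s=d_s(f_G)$ and $\zeta_s=|f_G(s)|+\|G\|_2$. If $\zeta_s\le r$, then $\phi$ vanishes at $s$ and at all its immediate successors. Hence $d_s(\phi)\le\xi_s(\zeta_s/r)^3$. Both $\xi_s$ and $\zeta_s$ are seminorms evaluated at $G$, so by Kahane's inequality \cite{Kah} their $L_{12}$-norms are at most $C$ times their $L_2$-norms. Since $\E\zeta_s^2\le4\nu^2$, we get
\[
 \E\,d_s(\phi)^2\le r^{-6}\bigl(\E\xi_s^4\bigr)^{1/2}\bigl(\E\zeta_s^{12}\bigr)^{1/2}\le C(\nu/r)^6\,\E\xi_s^2 .
\]
Summing over $s$ and using \eqref{eq:bessel}, we obtain $\E D(\phi)^2\le C(\nu/r)^6\alpha^2$. This gives the first estimate in \eqref{eq:t2}. The second follows from Khintchine's inequality and
\[
 |f_{z_r}(t)|\le|\phi(t)|+8D(\phi)\le r^{-3}|f_G(t)|^4+8D(\phi).\qedhere
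\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:counter}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\M^*$ be a weak-star cluster point of $(x_n)$, and put $g_n=x_n-x$. Take the net of Lemma~\ref{lem:net}. After passing to a subnet, we may assume that the limits
\[
 \rho_i(y)=\lim_\alpha g_{n_\alpha}(y\ell_\alpha^i)\qquad(y\in\M,\ 1\le i\le4)
\]
exist. Then $\rho_i\in\M^*$. Since $x(c_\alpha)\to0$, we have $\re\rho_1(1)\ge\delta/2$. If $x\ne0$, fix $y_0\in\M$ with $x(y_0)=1$; if $x=0$, put $y_0=0$. Let $0<\eta<1$.

\medskip
\noindent\textbf{Step 1.}
We choose $n_1<n_2<\cdots$ and test triples $(c_k,\sigma_k,\sigma_k')$ recursively from the net. At stage $k$, the elements $\ell^v$ with $\hgt(v)<k$ are already fixed. Consider the finitely many numbers
\begin{gather*}
 g_{n_k}(y_0),\qquad g_{n_k}(\ell^v),\qquad g_{n_k}(\ell^v\ell_k^i)-\rho_i(\ell^v),\\
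 g_{n_j}(\ell^v\ell_k^i),\qquad x(\ell^v\ell_k^i),\qquad \rho_{i'}(\ell^v\ell_k^i),
\end{gather*}
where $\hgt(v)<k$, $j<k$ and $1\le i,i'\le4$. They all tend to $0$ as the $k$-th choice runs through the net. For the first row this follows from $g_{n_\alpha}\to0$ and the definition of $\rho_i$. For the second it follows from $\ell^i_\alpha\to0$ in $\sigma(\M,\M^*)$. We make the $k$-th choice so that the sum of their moduli is at most $8^{-k}\eta$.

Define
\[
 \mathcal R_k(w)=\begin{cases}g_{n_k}(\ell^w)-\rho_i(\ell^v),&w=(v,i,k),\\ g_{n_k}(\ell^w),&\hgt(w)\ne k.\end{cases}
\]
This number was controlled at stage $\max\{k,\hgt(w)\}$. All words considered at stage $k$ have height at most $k$. Therefore
\begin{equation}\label{eq:errors}
\begin{gathered}
 \sum_k\sum_w4^{\hgt(w)}|\mathcal R_k(w)|\le\eta,\qquad \sum_k|g_{n_k}(y_0)|\le\eta,\\
 \sum_{w\ne0}4^{\hgt(w)}\Bigl(|x(\ell^w)|+\sum_{i=1}^4|\rho_i(\ell^w)|\Bigr)\le\eta .
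\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 2.}
Let $\N$ be a von Neumann algebra, let $a=(a_k)\subset\N_*$ be finitely supported, and put $\psi=\sum_ka_k\otimes x_{n_k}$. Let $(F_w)$ be a test polynomial over $\N$ with linear part $(\beta_k)$. Using the triples of Step 1, form the contraction $F=\sum_wF_w\otimes\ell^w\in\N\overline\otimes\M$. Since $x_{n_k}=x+g_{n_k}$, we have
\[
 \psi(F)=\rho_1(1)\sum_ka_k(\beta_k)+S_1+S_2+S_3,
\]
where
\begin{gather*}
 S_1=\sum_{k,w}a_k(F_w)\mathcal R_k(w),\qquad
 S_2=\sum_{v\ne0}\sum_{i=1}^4\rho_i(\ell^v)\sum_{k>\hgt(v)}a_k(F_{(v,i,k)}),\\
 S_3=\sum_{w\ne0}x(\ell^w)\Bigl(\sum_ka_k\Bigr)(F_w).
\end{gather*}
By Lemma~\ref{lem:coeff} and \eqref{eq:errors},
\[
 |S_1|\le\eta\|a\|_{R+C},\qquad |S_2|\le4\eta\|a\|_{R+C},\qquad |S_3|\le\eta\Bigl\|\sum_ka_k\Bigr\|.
\]
If $x=0$, then $S_3=0$. Otherwise $\psi(\,\cdot\otimes y_0)=\sum_ka_k+\sum_kg_{n_k}(y_0)a_k$, so that
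\[
 \Bigl\|\sum_ka_k\Bigr\|\le\|y_0\|\|\psi\|+\eta\|a\|_{R+C}.
\]
In both cases $|\psi(F)|\le\|\psi\|$ yields
\begin{equation}\label{eq:master}
 (1+\eta\|y_0\|)\|\psi\|\ge\frac\delta2\Bigl|\sum_ka_k(\beta_k)\Bigr|-6\eta\|a\|_{R+C}.
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Take the supremum in \eqref{eq:master} over the test polynomials of Proposition~\ref{prop:exist}(1). This gives
\[
 (1+\eta\|y_0\|)\|\psi\|\ge\Bigl(\frac{\delta}{\sqrt8}-6\eta\Bigr)\|a\|_{R+C}.
\]
If $\N=\mathbb C$, Proposition~\ref{prop:exist}(2) gives the same inequality with $\delta/\sqrt6$ in place of $\delta/\sqrt8$. The element $y_0$ does not depend on $\eta$, and the subsequence does not depend on $\N$ or $a$. Both assertions follow by taking $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We use the notation of Section~\ref{sec:tree}. Let $(e_n)$ be the unit vector basis of $\ell_2$, and let $x_n$ be the $n$-th coordinate functional. For $t=(E_1,\dots,E_m)\in T$, the sum in \eqref{eq:counter} is the functional $y\mapsto f_y(t)$. Its coefficient sequence $u_t$ has $\ell_2$-norm $\sqrt m$. Inside any infinite subset of $\mathbb N$ we can choose $E_1<E_2<\cdots$ recursively so that $(E_1,\dots,E_m)\in T$ for all $m$. The last assertion of the theorem will therefore follow from (1) and (2).

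\medskip
\noindent\textbf{Step 1.}
Let $X$ be the closed linear span of $(x_n)$ in $Z^*$. We have $\|e_n\|_Z=1$ and $\|\sum a_nx_n\|_{Z^*}\le\|a\|_2$. Hence $(x_n)$ is normalized and weakly null. The definition of $\|\cdot\|_Z$ gives \eqref{eq:counter}.

To prove that $Z^*$ has cotype $2$, fix $\psi_1,\dots,\psi_n\in Z^*$ and put
\[
 \Psi=\sum_i\varepsilon_i\psi_i,\qquad \Lambda=\sup\Bigl\{\Bigl|\sum_i\psi_i(y_i)\Bigr|:\nu(\mathbf y)\le1\Bigr\}.
\]
By \eqref{eq:nu}, $(\sum_i\|\psi_i\|^2)^{1/2}\le\Lambda<\infty$. Let $\nu(\mathbf y)\le1$, take $G$ and $z_r$ from Lemma~\ref{lem:trunc}, and set $y_i'=\E\,\varepsilon_iz_r$. By Bessel's inequality and \eqref{eq:t2}, $\nu(\mathbf y')\le Cr^{-3}$. Fix an absolute constant $r$ for which this is at most $\frac12$. Then, by \eqref{eq:t1},
\[
 \Bigl|\sum_i\psi_i(y_i)\Bigr|=|\E\Psi(G)|\le|\E\Psi(G-z_r)|+\Bigl|\sum_i\psi_i(y_i')\Bigr|\le(r+12)\bigl(\E\|\Psi\|^2\bigr)^{1/2}+\frac\Lambda2 .
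\]
Thus $\Lambda\le2(r+12)(\E\|\Psi\|^2)^{1/2}$. This proves (1).

\medskip
\noindent\textbf{Step 2.}
Let $Y=(Z,\ell_2)_{1/2,2}$ be the real interpolation space. Since $Z\subset\ell_2$, the $J$-method gives the equivalent norm
\[
 \|y\|_Y=\inf\Bigl(\sum_{k\ge0}J_k(y_k)^2\Bigr)^{1/2},\qquad J_k(y)=\max\bigl\{2^{-k}\|y\|_Z,\,2^k\|y\|_2\bigr\}.
\]
Here the infimum is over the representations $y=\sum_{k\ge0}y_k$ in $\ell_2$ with $y_k\in Z$. By a theorem of Beauzamy \cite{Bea}, a real interpolation space $(A_0,A_1)_{\vartheta,p}$ with $0<\vartheta<1$ and $1<p<\infty$ has an equivalent uniformly convex norm if one of $A_0,A_1$ is uniformly convex. So $Y$ is superreflexive.

We have $\|y\|_2\le2\|y\|_Y$ and $\|e_n\|_Y\le1$. Hence $(x_n)$ is seminormalized and weakly null in $Y^*$. If $t$ has depth $m$, then $|f_y(t)|\le\min\{2^k,2^{-k}\sqrt m\}J_k(y)$ for $y\in Z$. By the Cauchy--Schwarz inequality,
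\begin{equation}\label{eq:quarter}
 |f_y(t)|\le\Bigl(\sum_{k\ge0}\min\{4^k,4^{-k}m\}\Bigr)^{1/2}\|y\|_Y\le Cm^{1/4}\|y\|_Y\qquad(y\in Y).
\end{equation}
This is the estimate required in (2).

\medskip
\noindent\textbf{Step 3.}
It remains to show that $Y$ has type $2$, since the dual of a type $2$ space has cotype $2$. Let $y_1,\dots,y_n\in Y$. Choose representations $y_i=\sum_ky_{ik}$ such that the numbers $\omega_k=(\sum_iJ_k(y_{ik})^2)^{1/2}$ satisfy $\sum_k\omega_k^2\le2\sum_i\|y_i\|_Y^2$. Put $G_k=\sum_i\varepsilon_iy_{ik}$.

Fix $k$ with $\omega_k>0$; the other $G_k$ vanish. The sequence $(y_{ik})_i$ has $\alpha\le2^{-k}\omega_k$ and $\nu\le2^k\omega_k$. Apply Lemma~\ref{lem:trunc} to it with $r_j=2^{k+j/2}\omega_k$ for $j\ge0$, and set
\[
 G_{k,0}=G_k-z_{r_0},\qquad G_{k,j}=z_{r_{j-1}}-z_{r_j}\quad(j\ge1).
\]
By \eqref{eq:t1} and \eqref{eq:t2},
\[
 \bigl(\E\|G_{k,j}\|_Z^2\bigr)^{1/2}\le C2^{k+j/2}\omega_k,\qquad \bigl(\E\|G_{k,j}\|_2^2\bigr)^{1/2}\le C2^{-k-3j/2}\omega_k .
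\]
Hence $(\E J_{k+j}(G_{k,j})^2)^{1/2}\le C2^{-j/2}\omega_k$. Moreover, $z_{r_j}\to0$ in $\ell_2$ for each of the finitely many choices of signs. So $\sum_i\varepsilon_iy_i=\sum_{k,j}G_{k,j}$, with absolute convergence in $\ell_2$. Grouping the terms with $k+j=l$ and using Young's convolution inequality, we obtain
\[
 \E\Bigl\|\sum_i\varepsilon_iy_i\Bigr\|_Y^2\le C\sum_{l\ge0}\Bigl(\sum_{k=0}^l2^{-(l-k)/2}\omega_k\Bigr)^2\le C\sum_k\omega_k^2\le C\sum_i\|y_i\|_Y^2 .
\]
Thus $Y$ has type $2$.
\end{proof}

\begin{remark}\label{rem:constants}
Suppose that Theorem~\ref{thm:main}(1) holds with a constant $c$ in place of $1/\sqrt8$. Apply it to anticommuting symmetries $(s_n)$ in the hyperfinite $\mathrm{II}_1$ factor, which are $\sqrt2$-separated in $L_1$, and to coefficients of the form $a_k\otimes s_k$. The operators $s_k\otimes s_{n_k}$ are distributed as independent symmetric signs, so \eqref{eq:LPP} holds with $K=1/(\sqrt2c)$. Our value of $c$ gives $K=2$. The best bounds known to us are $\sqrt2\le K\le\sqrt3$ \cite{HM}. Any $c>1/\sqrt6$ would improve the upper bound, and $c=\frac12$ would determine $K$.
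\end{remark}

\section{Applications of Theorems \ref{thm:main} and \ref{thm:counter}}\label{sec:app}

\subsection{Quantitative compactness}
By \cite[Proposition~4.1]{HZ}, a bounded subset $B$ of $L_1(\M)$ is relatively compact exactly when it contains no $2$-co-lacunary sequence. Let $\delta(B)$ be the supremum of the separation constants of sequences in $B$, and let $\gamma(B)$ be the supremum of their $2$-co-lacunarity constants. We interpret an empty supremum as $0$.

\begin{corollary}
Every bounded set $B\subset L_1(\M)$ satisfies
\[
 \frac{\delta(B)}{\sqrt6}\le\gamma(B)\le\frac{\delta(B)}{\sqrt2}.
\]
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{thm:main}(2). For the second, apply the lower $\ell_2$ estimate to $x_n-x_m$.
\end{proof}

\subsection{Orthonormal systems}

\begin{corollary}
Let $\tau$ be a normal faithful tracial state on $\M$, and let $(x_n)$ be orthonormal in $L_2(\M,\tau)$ with $\delta=\inf_n\|x_n\|_1>0$. There is a subsequence such that, for every $\N$ and every finite sequence $a=(a_k)\subset L_1(\N)$,
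\[
 \frac\delta3\,\|a\|_{R+C}\le\Bigl\|\sum_ka_k\otimes x_{n_k}\Bigr\|_1\le\|a\|_{R+C}.
\]
\end{corollary}

\begin{proof}
The sequence is weakly null in $L_1$, so $\liminf_m\|x_n-x_m\|_1\ge\delta$ for each $n$. Hence it has a $\theta\delta$-separated subsequence for every $\theta<1$. Since $\sqrt8<3$, Theorem~\ref{thm:main}(1) gives the lower estimate.

For a contraction $F\in\N\overline\otimes\M$, consider the slices $\beta_k=(\mathrm{id}\otimes\tau(x_{n_k}\,\cdot))(F)$. Both $(x_n)$ and $(x_n^*)$ are orthonormal, so Bessel's inequality gives $\|\beta\|_{R\cap C}\le1$. This proves the upper estimate.
\end{proof}

\subsection{Upper $\ell_2$ estimates}
In \cite[Section~4]{HZ}, upper $\ell_p$ estimates on subsequences are derived from type $p$ together with the UMD property. For $p=2$, superreflexivity cannot take the place of the UMD property in this argument.

\begin{corollary}
There is a superreflexive space of type $2$ containing a seminormalized weakly null sequence, no subsequence of which satisfies an upper $\ell_2$ estimate.
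\end{corollary}

\begin{proof}
Consider $(e_n)$ in $Y$. We have $\frac12\le\|e_n\|_Y\le1$. Since $Y$ is reflexive and the coordinate functionals separate its points, $(e_n)$ is weakly null. If $t\in T$ has depth $m$, then \eqref{eq:quarter} with $y=u_t$ gives $\|u_t\|_Y\ge m^{3/4}/C$, whereas $\|u_t\|_2=m^{1/2}$. Every infinite subset of $\mathbb N$ supports such vectors for all $m$.
\end{proof}

\end{document}
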